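\documentclass[10pt, oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\RR{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\def\NN{{\mathbb{N}}}
\def\kk{{\mathbf{k}}}
\def\II{{\mathbf{I}}}
\def\HHH{{\mathcal{H}}}
\def\Zpoints{{\mathcal{Z}}}
\def\Div{{\mathbb{D}}}
\def\gr{{\mathrm{gr}}}
\def\init{{\mathrm{in}}}
\def\aa{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}

\title{Harmonics and Minkowski sums by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiner and Rhoades showed, over any field, that the product of the harmonic spaces of two finite point sets lies in the harmonic space of their Minkowski sum. This is the theorem that makes the harmonic algebra of a lattice polytope a ring. We prove it directly from the definition, using the binomial theorem and an induction whose step is one Gaussian pivot. The proof needs no power series, deformations or dimension counts, and it applies equally to infinite point sets.
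\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The {\em Minkowski sum} of two subsets $\Zpoints, \Zpoints'$ of $\kk^n$, for $\kk$ a field, is
$$
\Zpoints+\Zpoints' := \{\zz+\zz' \,:\, \zz \in \Zpoints,\ \zz' \in \Zpoints'\}.
$$
The graded Ehrhart theory of Reiner and Rhoades \cite{RR} is built on a theorem relating this operation to Macaulay's inverse systems. The purpose of this note is to give that theorem a short and elementary proof.

\subsection{Harmonic spaces and the Minkowski closure theorem}

Let $\II(\Zpoints)$ be the ideal of polynomials in $S:=\kk[x_1,\ldots,x_n]$ that vanish on $\Zpoints$. The top-degree components of its elements generate a homogeneous ideal $\gr\,\II(\Zpoints)$, whose inverse system
$$
V_\Zpoints := \left(\gr\,\II(\Zpoints)\right)^\perp
$$
is the {\em harmonic space} of $\Zpoints$. In characteristic zero, it consists of the polynomials in $y_1,\ldots,y_n$ killed by $f(\partial/\partial y_1,\ldots,\partial/\partial y_n)$ for all $f \in \gr\,\II(\Zpoints)$. Over a general field it is a subspace of a divided power algebra; Section~\ref{sec:background} gives the definition. The following is \cite[Thm.~1.4]{RR}, where it is stated for finite sets.

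\begin{thm}
\label{thm:main}
Let $\kk$ be any field, and let $\Zpoints, \Zpoints'$ be any subsets of $\kk^n$. Then
$$
V_\Zpoints \cdot V_{\Zpoints'} \subseteq V_{\Zpoints+\Zpoints'}.
$$
\end{thm}

\noindent
For a lattice polytope $P \subset \RR^n$, the sets $\Zpoints_m:=\ZZ^n \cap mP$ satisfy $\Zpoints_m+\Zpoints_{m'} \subseteq \Zpoints_{m+m'}$. Since $V_\Zpoints$ grows with $\Zpoints$, the theorem shows that $\HHH_P:=\bigoplus_{m \geq 0} y_0^m V_{\Zpoints_m}$ is closed under multiplication. This is the {\em harmonic algebra} of \cite{RR}, whose bigraded Hilbert series is the $q$-Ehrhart series of $P$.

\subsection{Earlier proofs}

The shortest proof in \cite[\S4]{RR} first finds a second description of $V_\Zpoints$. Working in a completion of the divided power algebra, it shows that the exponentials $\exp(\zz \cdot \yy)$ for $\zz \in \Zpoints$ form a basis of $\II(\Zpoints)^\perp$, and then shows by comparing dimensions that the lowest-degree components of their linear combinations span $V_\Zpoints$. The theorem follows by multiplying exponentials. A second proof there uses a saturated module over $\kk[\epsilon]$, and a third, in an earlier version of that paper, takes limits in a Grassmannian.

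In characteristic zero, the description by lowest-degree components goes back to de Boor and Ron \cite{dBR1,dBR2}. Related constructions are Gundlach's convolution argument for standard monomials \cite{Gundlach} and Luo's leading components of shift operators \cite{Luo}. Cavey \cite{Cavey} and Miyashita \cite[\S2]{Miyashita} recast the description using orders of vanishing of Laurent polynomials. In their form closure under products is immediate, but both rely on \cite[Cor.~4.4, Lem.~4.6]{RR} to identify the resulting space with $(\gr\,\II(\Zpoints))^\perp$.

\subsection{A direct approach}

We need no second description of $V_\Zpoints$, because we work with the polynomials that vanish on $\Zpoints+\Zpoints'$ rather than with the harmonics. The model is a familiar identity.

\vskip.1in
\noindent
{\bf Example.}
Take $\Zpoints=\{0,1,\ldots,m\}$ and $\Zpoints'=\{0,1,\ldots,m'\}$ in $\RR^1$. The ideal $\II(\Zpoints+\Zpoints')$ is generated by $\binom{x}{d}$ with $d=m+m'+1$, and Vandermonde's convolution reads
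$$
\binom{x+x'}{d}=\sum_{i+j=d} \binom{x}{i}\binom{x'}{j}.
$$
Each product on the right has degree $d$. Each also has $i>m$ or $j>m'$, so that its first factor vanishes on $\Zpoints$ or its second factor vanishes on $\Zpoints'$.
\vskip.1in

Lemma~\ref{lem:splitting} below expands $f(\xx+\xx')$ in this way for all $\Zpoints,\Zpoints'$ and all $f \in \II(\Zpoints+\Zpoints')$. Taking top-degree components then proves the theorem.

The idea of studying a sumset through $f(\xx+\xx')$ comes from the polynomial method for the Cauchy--Davenport Theorem; see Alon \cite{Alon}. The closest precedent is the work of Eliahou and Kervaire \cite{EK}, who pass to top-degree components in the case $n=1$; the kinship of their work with Theorem~\ref{thm:main} is noted in \cite{RR}. Remark~\ref{rmk:credit} discusses what was already known about the lemma itself.

\medskip

Section~\ref{sec:background} fixes the definitions and records how the pairing treats a product. Section~\ref{sec:proof} proves the lemma and Theorem~\ref{thm:main}, and then observes that the same induction gives Gundlach's result. No outside results are used in any of the proofs.

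\section{Background}
\label{sec:background}

Throughout, $\kk$ is an arbitrary field, and $\xx=(x_1,\ldots,x_n)$ and $\xx'=(x'_1,\ldots,x'_n)$ are two lists of variables. For nonzero $f$ in $S=\kk[\xx]$, let $\tau(f)$ denote its homogeneous component of highest degree. We put $\deg 0=-\infty$.

\subsection{Divided powers and harmonic spaces}

The {\em divided power algebra} $\Div$ has $\kk$-basis $\{\yy^{(\aa)} : \aa \in \NN^n\}$ and multiplication
$$
\yy^{(\aa)} \cdot \yy^{(\bb)}=\binom{\aa+\bb}{\aa}\, \yy^{(\aa+\bb)},
\qquad \text{where } \binom{\aa+\bb}{\aa}:=\prod_{i=1}^n \binom{a_i+b_i}{a_i}.
$$
In characteristic zero it is the polynomial ring $\kk[\yy]$, with $\yy^{(\aa)}=\yy^\aa/(a_1!\cdots a_n!)$. Define a bilinear pairing $S \times \Div \to \kk$ by
$$
\langle f, \yy^{(\aa)} \rangle := \text{the coefficient of } \xx^\aa \text{ in } f.
$$

\begin{definition}
For $\Zpoints \subseteq \kk^n$, let $\gr\,\II(\Zpoints)$ be the ideal of $S$ generated by all $\tau(f)$ with $0 \neq f \in \II(\Zpoints)$, and let
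$$
V_\Zpoints:=\{ g \in \Div \,:\, \langle h,g \rangle=0 \text{ for all } h \in \gr\,\II(\Zpoints) \}.
$$
\end{definition}

\noindent
This is the definition in \cite[\S2]{RR}. Because $\xx^\aa \tau(f)=\tau(\xx^\aa f)$, the generators $\tau(f)$ already span $\gr\,\II(\Zpoints)$ over $\kk$. Hence
\begin{equation}
\label{eq:test}
g \in V_\Zpoints
\quad \Longleftrightarrow \quad
\langle \tau(f),g \rangle=0 \ \text{ for all nonzero } f \in \II(\Zpoints).
\end{equation}

\subsection{Pairing against a product}

We will use the standard duality between multiplication in $\Div$ and the substitution $\xx \mapsto \xx+\xx'$. For $h,u_i,v_i \in S$ and $g,g' \in \Div$, it says that
\begin{equation}
\label{eq:product-rule}
h(\xx+\xx')=\sum_i u_i(\xx)\, v_i(\xx')
\quad \Longrightarrow \quad
\langle h, g g' \rangle=\sum_i \langle u_i,g \rangle \, \langle v_i,g' \rangle.
\end{equation}
By bilinearity, it is enough to check this for $g=\yy^{(\aa)}$ and $g'=\yy^{(\bb)}$. The last sum is then the coefficient of $\xx^\aa (\xx')^\bb$ in $h(\xx+\xx')$. By the binomial theorem this is $\binom{\aa+\bb}{\aa}$ times the coefficient of $\xx^{\aa+\bb}$ in $h$, which is $\langle h,gg' \rangle$.

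\section{Elimination and the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Polynomials vanishing on a Cartesian product}

Fix subsets $\Zpoints,\Zpoints' \subseteq \kk^n$. Call a product $u(\xx)\,v(\xx')$ {\em null} if $u \in \II(\Zpoints)$ or $v \in \II(\Zpoints')$. Null products vanish on $\Zpoints \times \Zpoints'$, and the lemma is a converse that keeps track of degrees.

\begin{lemma}
\label{lem:splitting}
If $F(\xx,\xx')$ has degree at most $d$ and vanishes on $\Zpoints \times \Zpoints'$, then $F$ is a sum of null products of degree at most $d$.
\end{lemma}

\begin{proof}
Write $F=\sum_{i=1}^r u_i(\xx)\,v_i(\xx')$ with $\deg u_i+\deg v_i \leq d$ for all $i$, for instance by expanding it into monomials. We induct on $r$, the case $r=0$ being trivial.

Number the terms so that $v_1$ has the least degree among the $v_i$. If $v_1 \in \II(\Zpoints')$, then the first term is null, and induction applies to the sum of the others. If not, choose $\zz' \in \Zpoints'$ with $v_1(\zz') \neq 0$, and move a scalar from $v_1$ to $u_1$ so that $v_1(\zz')=1$. Then $F(\xx,\zz')=u_1(\xx)+\sum_{i \geq 2} v_i(\zz')\,u_i(\xx)$, and therefore
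\begin{equation}
\label{eq:pivot}
F \;=\; F(\xx,\zz')\, v_1(\xx')
\;+\; \sum_{i=2}^r u_i(\xx) \Bigl( v_i(\xx')-v_i(\zz')\, v_1(\xx') \Bigr).
\end{equation}
All $r$ products here have degree at most $d$, since $\deg u_i+\deg v_1 \leq \deg u_i+\deg v_i \leq d$ for every $i$. The first is null, since $F(\xx,\zz')$ vanishes on $\Zpoints$. So the sum of the other $r-1$ vanishes on $\Zpoints \times \Zpoints'$, and induction applies to it.
\end{proof}

\subsection{Minkowski closure}

We can now prove the theorem from the Introduction.

\vskip.1in
\noindent
{\bf Theorem~\ref{thm:main}.}
{\it Let $\kk$ be any field, and let $\Zpoints, \Zpoints'$ be any subsets of $\kk^n$. Then $V_\Zpoints \cdot V_{\Zpoints'} \subseteq V_{\Zpoints+\Zpoints'}$.}

\begin{proof}
Let $g \in V_\Zpoints$ and $g' \in V_{\Zpoints'}$, and let $f \in \II(\Zpoints+\Zpoints')$ be nonzero, of degree $d$. By \eqref{eq:test}, we must show that $\langle \tau(f), gg' \rangle=0$.

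Since $f(\xx+\xx')$ vanishes on $\Zpoints \times \Zpoints'$, Lemma~\ref{lem:splitting} writes it as a sum of null products $u_i(\xx)\,v_i(\xx')$ of degree at most $d$. Comparing components of degree $d$ gives
$$
\tau(f)(\xx+\xx')=\sum_i \tau(u_i)(\xx)\, \tau(v_i)(\xx'),
$$
where $i$ runs over the products of degree exactly $d$. By \eqref{eq:product-rule},
$$
\langle \tau(f), gg' \rangle=\sum_i \langle \tau(u_i),g \rangle \, \langle \tau(v_i),g' \rangle.
$$
For each $i$ one has $u_i \in \II(\Zpoints)$ or $v_i \in \II(\Zpoints')$, so each summand is zero by \eqref{eq:test}.
\end{proof}

The proof is now complete. We end with a remark on the lemma and one further use of it.

\begin{remark}
\label{rmk:credit}
The step \eqref{eq:pivot} is ordinary Gaussian elimination, with the pivot chosen by degree, and we make no claim that the statement of Lemma~\ref{lem:splitting} is new. For $n=1$ it is a form of Alon's Combinatorial Nullstellensatz \cite{Alon}, and in general it can be extracted from the theory of Gr\"obner bases. Its consequence
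$$
\gr\,\II(\Zpoints \times \Zpoints')=\gr\,\II(\Zpoints) \otimes S+S \otimes \gr\,\II(\Zpoints')
$$
is proved for finite sets by a dimension count in \cite[Lem.~6.2]{RR}. There it serves to study products of polytopes, and it is not applied to Minkowski sums. The points of this note are that Theorem~\ref{thm:main} follows by pulling back along the addition map $\Zpoints \times \Zpoints' \to \Zpoints+\Zpoints'$, and that the one identity \eqref{eq:pivot} supplies everything this requires.
\end{remark}

\subsection{Standard monomials}

Fix a term order $\prec$ on $S$, and write $\init(f)$ for the largest monomial in a nonzero polynomial $f$. A monomial is {\em standard} for $\Zpoints$ if it is not $\init(f)$ for any nonzero $f \in \II(\Zpoints)$. The next result is due to Gundlach \cite{Gundlach}, who states it for finite subsets of $\RR^n$. Reiner and Rhoades \cite[\S4]{RR} noticed its similarity to Theorem~\ref{thm:main} and left the connection open. In fact both come from the same induction.

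\begin{prop}
If $\xx^\aa$ is standard for $\Zpoints$ and $\xx^\bb$ is standard for $\Zpoints'$, and if $\binom{\aa+\bb}{\aa} \neq 0$ in $\kk$, then $\xx^{\aa+\bb}$ is standard for $\Zpoints+\Zpoints'$.
\end{prop}

\begin{proof}
Suppose that $f \in \II(\Zpoints+\Zpoints')$ has $\init(f)=\xx^{\aa+\bb}$. Reinterpret $\deg u$ as the exponent vector of $\init(u)$, ordered by $\prec$. The induction in Lemma~\ref{lem:splitting} uses only that degrees are totally ordered compatibly with addition, and that a linear combination has degree at most the largest degree of its terms. Starting it from the monomial expansion of $f(\xx+\xx')$, with $d=\aa+\bb$, we write this polynomial as a sum of nonzero null products $u(\xx)\,v(\xx')$ with $\init(u)\,\init(v) \preceq \xx^{\aa+\bb}$.

Since $\binom{\aa+\bb}{\aa} \neq 0$, the monomial $\xx^\aa(\xx')^\bb$ occurs in $f(\xx+\xx')$, and hence in one of these products. For that product one has $\xx^\aa \preceq \init(u)$ and $\xx^\bb \preceq \init(v)$, and the bound on $\init(u)\,\init(v)$ forces equality in both. As the product is null, $\xx^\aa$ or $\xx^\bb$ fails to be standard, a contradiction.
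\end{proof}

\end{document}
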